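# A short proof that random algebraic geometry codes approach the half-Singleton bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Wei proved that random algebraic geometry codes approach the half-Singleton bound for insertions and deletions over fields of linear, sublinear and constant size. We derive their theorem from a half-page counting argument. Earlier proofs, including the simplified one of Verma, Hollanti and Tajeddine, show that a structured random matrix has full rank. We avoid that step. Instead, a pair of confusable codewords for one bad tuple of evaluation points is used to restrict the entries of other bad tuples.

## 1. Introduction

A linear $[n,k]$ code with $n\ge 2k$ corrects at most $n-2k+1$ insertions and deletions (*insdel errors*). This is the half-Singleton bound of Cheng, Guruswami, Haeupler and Li [1].

Let $X$ be a smooth, complete, geometrically irreducible curve of genus $g$ over $\mathbb F_q$. Fix a rational point $O$ and put $S=X(\mathbb F_q)\setminus\{O\}$. The *random AG code* is obtained by evaluating the Riemann–Roch space $L((k+g-1)O)$ at a uniformly random $n$-tuple of distinct points of $S$.

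**Theorem A.** *Fix a rational $R\in(0,1/2)$ and $\varepsilon\in(0,1-2R)$, and put $A=1+2^{4/\varepsilon}$. Let $k=Rn$ be a positive integer. Assume one of the following.*

- *(a) The genus $g$ is fixed, $q\ge 2An$, and $n$ is sufficiently large.*
- *(b) $X$ is the Hermitian curve, $An\le q^{3/2}\le Kn$ for a fixed $K$, and $n$ is sufficiently large.*
- *(c) $q=p^2$ for a prime power $p\ge 1+2A/R$, $X$ is the $t$-th curve of the García–Stichtenoth tower, and $p^t\le k\le 2p^t$.*

*Then the random AG code has dimension $k$. With probability at least $1-2^{-n}$, it corrects at least $(1-\varepsilon)n-2k+1$ insdel errors.*

This contains the main theorems of Guan and Wei [5, Theorems V.7, V.8 and V.10]. In (a) and (b), they have the larger constant $(1+2/\varepsilon)2^{2+32/\varepsilon^2}$ in place of $2A$ and $A$. In (c), an admissible $n$ exists for every large $t$, since $R$ is rational. Taking $p$ to be the least admissible power of two gives an infinite family over one field of size $O(R^{-2}2^{8/\varepsilon})$. Their field size is $2^{O_R(1/\varepsilon^2)}$.

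### Previous work

Con, Shpilka and Tamo [3] showed that Reed–Solomon codes attain the half-Singleton bound over fields of size $n^{O(k)}$. Con, Guo, Li and Zhang [2] showed that random Reed–Solomon codes approach it over fields of linear size. Their proof decomposes an alignment into chains and runs a rank-certification algorithm. Guan and Wei [5] extended that method to varieties, using power series and monomial degenerations to prove that the relevant determinants are nonzero.

The simplest previous proof I know is that of Verma, Hollanti and Tajeddine [8], who expose the relevant matrix one row at a time. They obtain $q\ge n+2^{4/\varepsilon}(k-1)$ for Reed–Solomon codes and constant field size for AG codes. The improvement from $1/\varepsilon^2$ to $1/\varepsilon$ in the exponent is theirs.

Liu, Tang and Zhou [6] study random coordinate orderings by a union bound over pairs of codewords. Their general theorem concerns codes of vanishing rate.

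### What is new

The contribution is a simpler proof, given in full in Sections 2 and 3. It keeps two known ideas:

- a union bound over alignments and sets of exceptional indices [2];
- the fact that each equation of an alignment involves a new point, so that redundant equations can be controlled by counting zeros [8].

The new step is to use the confusable pair of functions itself to supply the function whose zeros are counted. This removes the full-rank statement and the lemmas supporting it. It also gives a sharper bound, with no loss for the genus in the exponent. Section 4 compares the proof with [8], and Section 5 recovers the remaining theorems of [5].

## 2. The counting argument

Let $F$ be any field, $S$ a set of $N$ points, and $V$ a space of functions $S\to F$ of dimension $k\ge1$. For $P=(P_1,\dots,P_n)\in S^n$, write
$$f(P)=(f(P_1),\dots,f(P_n)),\qquad C_P=\{f(P):f\in V\}.$$

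For $\ell\le n$, call $P$ *$\ell$-bad* if there are distinct $f,h\in V$ such that $f(P)$ and $h(P)$ have a common subsequence of length $\ell$.

If $P$ is not $\ell$-bad, then $f\mapsto f(P)$ is injective, so $C_P$ has dimension $k$. Also $C_P$ corrects $n-\ell$ insdel errors. This is because the insdel distance between two words of length $n$ is $2n$ minus twice the length of a longest common subsequence.

**Theorem B.** *Suppose that every nonconstant function in $V$ takes each value at most $d$ times. Put $\rho=2k-2$ if $1\in V$, and $\rho=2k-1$ otherwise. Let $r\ge1$ and $\ell=\rho+r\le n\le N$. Then the fraction of $n$-tuples of distinct points that are $\ell$-bad is at most*
$$\binom n\ell^2\binom \ell r\left(\frac d{N-n+1}\right)^r.$$

*Proof.* We give each bad tuple a label and count the tuples with a given label.

**Labels.** For each bad $P$, fix $f\ne h$ in $V$ and increasing index sequences $I=(i_t)$ and $J=(j_t)$ such that $(u,v)=(f,h)$ solves
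$$E_t(P):\qquad u(P_{i_t})=v(P_{j_t})\qquad(t=1,\dots,\ell).$$
If $f$ or $h$ is constant, choose $I=J$. This is possible because a constant word reads the same at any positions.

These are homogeneous linear equations in $(u,v)\in V^2$, a space of dimension $2k$. They have the nonzero solution $(f,h)$. If $1\in V$, they also have the independent solution $(1,1)$. So their rank is at most $\rho$, and at least $\ell-\rho=r$ of them are linear combinations of earlier ones. Fix a set $T$ of $r$ such indices $t$, and give $P$ the label $(I,J,T)$. There are at most $\binom n\ell^2\binom\ell r$ labels.

**Tuples with one label.** Fix a label and put $m_t=\max(i_t,j_t)$, so that $m_1<\dots<m_\ell$. We claim:

> Let $t\in T$. Among the bad tuples with this label and with prescribed entries before position $m_t$, the entry at position $m_t$ takes at most $d$ values.

Fix one such tuple $P$, with its pair $(f,h)$, and let $Q$ be any such tuple. For $s<t$, the equations $E_s(Q)$ and $E_s(P)$ are identical, so $(f,h)$ solves them. Since $Q$ has label $(I,J,T)$, the equation $E_t(Q)$ is a linear combination of these. Hence $(f,h)$ solves $E_t(Q)$ too. That is, $x=Q_{m_t}$ satisfies
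$$
\begin{cases}
f(x)=h(P_{j_t}) & \text{if } i_t>j_t,\\
h(x)=f(P_{i_t}) & \text{if } i_t<j_t,\\
(f-h)(x)=0 & \text{if } i_t=j_t.
\end{cases}\tag{1}
$$
This condition on $x$ does not depend on $Q$. It does not hold on all of $S$: in the first two cases $I\ne J$, so $f$ and $h$ are nonconstant, and in the third case $f\neq h$. It therefore has at most $d$ solutions, which proves the claim.

Now choose a tuple with this label from left to right. There are at most $N-m+1$ choices at position $m$, and at most $d$ at each of the $r$ positions $m_t$ with $t\in T$. So the fraction of all tuples of distinct points that have this label is at most
$$\prod_{t\in T}\frac d{N-m_t+1}\le\left(\frac d{N-n+1}\right)^r.$$
Summing over the labels completes the proof. ∎

**Corollary C.** *Let $V$ and $d$ be as in Theorem B, with $1\in V$, and let $\varepsilon>0$. Suppose that*
$$2k-1+\lfloor\varepsilon n\rfloor\le n\qquad\text{and}\qquad N\ge n+2^{4/\varepsilon}d.$$
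*Let $P$ be a uniformly random $n$-tuple of distinct points. With probability at least $1-2^{-n}$, the code $C_P$ has dimension $k$ and corrects $n-2k+1-\lfloor\varepsilon n\rfloor$ insdel errors.*

*Proof.* Take $r=\lfloor\varepsilon n\rfloor+1>\varepsilon n$. The bound in Theorem B is at most $8^n\,2^{-4r/\varepsilon}\le2^{-n}$. ∎

## 3. Proof of Theorem A

We use the following standard facts, with $N=|X(\mathbb F_q)|-1$. The first three are in [7], and the last is from [4].

1. **Riemann–Roch.** For $d\ge0$, we have $\dim L(dO)\ge d+1-g$, with equality if $d\ge2g-1$. This space contains the constants, and each nonzero member has at most $d$ zeros.
2. **Hasse–Weil.** $N\ge q-2g\sqrt q$.
3. **The Hermitian curve** has $g=(q-\sqrt q)/2$ and $N=q^{3/2}$.
4. **The $t$-th García–Stichtenoth curve** over $\mathbb F_{p^2}$ has $g<p^t$ and $N\ge(p-1)p^t$.

In each case of Theorem A, we first check that
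$$g\le k\qquad\text{and}\qquad N\ge An.\tag{2}$$

- In (a), for large $n$ we have $g\le Rn$ and $N\ge q/2\ge An$.
- In (b), $N=q^{3/2}\ge An$, and $g<q\le(Kn)^{2/3}\le Rn$ for large $n$.
- In (c), $g<p^t\le k$ and $N\ge(2A/R)p^t\ge Ak/R=An$.

Put $d=k+g-1$ and $V=L(dO)$. By (2), we have $2g-1\le d<2k<n$. Fact 1 then shows that $\dim V=k$ and that evaluation at any $n$ distinct points of $S$ is injective. So the code always has dimension $k$. Applied to $f-c$, the same fact shows that a nonconstant $f\in V$ takes each value $c$ at most $d$ times.

Finally, $2k+\varepsilon n<n$ and $n+2^{4/\varepsilon}d\le An\le N$. Corollary C applies and proves the theorem. ∎

## 4. Why the proof is simpler

The proofs in [2], [5] and [8] aim to show that the system $E_1,\dots,E_\ell$ has only the constant solutions $(c,c)$. This is their full-rank condition. It is more than the coding problem requires, because every solution $(u,u)$ is harmless. It is also false for some alignments, such as $I=J$ when $k\ge2$.

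Much of the work in [8] is caused by this stronger goal. Write $\Delta$ for the Hamming distance of the sampled code. Besides the two ideas retained here, that proof has the following steps.

1. It restricts to alignments with at most $n-\Delta$ indices satisfying $i_t=j_t$.
2. It moves the corresponding rows to the top of the matrix and checks that every row still contains a new point.
3. It treats an initial block of $n-\Delta+1$ rows separately.
4. For each later row, it uses $\Delta$ to prove that some kernel vector of the preceding rows gives a nonzero function of the new point.

None of these steps occurs in Section 2. We look only at bad tuples, and a bad tuple already comes with a pair $(f,h)$ for which (1) is nontrivial at every index.

Removing these steps also improves the estimate. The exponent in [8, Section III] is
$$\ell-k+1-(n-\Delta)=r-(n-k+1-\Delta).$$
It loses the Singleton defect of the code, which for AG codes is bounded using the genus. Theorem B has the full exponent $r$. It remains useful when $r=1$, and when $d$ exceeds $n$.

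## 5. Further consequences

This section is not needed for Theorem A.

### 5.1. One field for all lengths and rates

Put $B=2^{4/\varepsilon}$ and fix a prime power $p\ge B+2$. Let $n,k$ be any positive integers with $2k-1+\lfloor\varepsilon n\rfloor\le n$. Take any level $t$ of the García–Stichtenoth tower over $\mathbb F_{p^2}$ with $p^t\ge n+Bk$.

The dimension of $L(dO)$ is $1$ at $d=0$ and increases by at most one at each step. By Fact 1, it equals $k$ for some $d\le k+g-1$. For this $d$,
$$n+Bd\le n+Bk+Bp^t\le(p-1)p^t\le N.$$
So Corollary C applies to $L(dO)$. Thus a single field of size $O(2^{8/\varepsilon})$ serves every admissible length and rate.

### 5.2. The finite-length bounds of Guan and Wei

Let $0<\varepsilon<1$ and $s=\lfloor\varepsilon^2n/8\rfloor$, and assume $2k-1+\lfloor\varepsilon n\rfloor\le n<N$. Theorems IV.3 and V.5 of [5] bound the probability of failing to correct $(1-\varepsilon)n-2k+1$ errors by
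$$2^{2n+2k+s}\left(\frac{(1+2/\varepsilon)M}{N-n}\right)^s,\tag{3}$$
with an additional nonnegative term in Theorem IV.3. In both theorems $S$ is a set of rational points.

- In Theorem V.5, $V=L(dO)$ and $M=2d$.
- In Theorem IV.3, $V$ consists of the linear forms on an irreducible variety that spans $\overline{\mathbb F}_q^{\,k}$ and lies in an affine hyperplane. Here $M$ is the largest number of rational zeros on the variety of a polynomial of degree at most two that does not vanish identically on it.

The bound (3) is trivial if $s=0$ or $M\ge N$. Otherwise, in both settings, $V$ restricts injectively to $S$, contains $1$, and satisfies the hypothesis of Theorem B with $M$ in place of $d$. Take $r=s$. The code then corrects $n-2k+2-s\ge(1-\varepsilon)n-2k+1$ errors, except with probability at most
$$2^{2n+2k-2+s}\left(\frac M{N-n+1}\right)^s.$$
This is at most (3), so both theorems follow.

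### 5.3. Generic points of a variety

The observation about (1) also gives a short proof of [5, Theorem III.5].

**Theorem D.** *Let $F$ be algebraically closed, and let $Y\subseteq F^k$ be an irreducible variety that spans $F^k$. Let $V$ be the space of linear forms on $Y$. For $n\ge k$ and generic $P\in Y^n$, the code $C_P$ is an $[n,k]$ MDS code. If $n\ge2k$, then generically:*

- *if $1\in V$, it contains the all-one word and corrects $n-2k+1$ insdel errors;*
- *if $1\notin V$, it omits the all-one word and corrects $n-2k$ insdel errors.*

If $Y$ does not span $F^k$, then no $C_P$ has dimension $k$. So the theorem shows that the "MDS" and "HS-optimal" varieties of [5] are the same, namely the spanning ones.

*Proof.* Since $Y$ spans, each $k\times k$ minor of $(P_1,\dots,P_n)$ is a nonzero function on the irreducible variety $Y^n$. So the generic code is MDS. Now let $n\ge 2k$. If $1\notin V$, the vectors $(1,y)$ with $y\in Y$ span $F^{k+1}$, and the same argument shows that the generic code omits the all-one word. If $1\in V$, every $C_P$ contains that word.

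It remains to show that a generic $P$ is not $\ell$-bad for $\ell=\rho+1$. We use two standard consequences of the fibre dimension theorem, for a morphism $\varphi:Z\to W$ of locally closed algebraic sets:

- if all fibres have dimension at most $a$, then $\dim Z\le\dim W+a$;
- if all nonempty fibres have dimension at least $b$, then $\dim\overline{\varphi(Z)}\le\dim Z-b$.

Put $e=\dim Y$ and fix $I,J$. Let $Z\subseteq V^2\times Y^n$ consist of the triples $(f,h,P)$ such that $f\ne h$, the pair $(f,h)$ solves every $E_t(P)$, and both functions are nonconstant if $I\ne J$. This set is locally closed. As in Section 2, every bad $P$ occurs in such a triple for some $I,J$.

Fix $(f,h)$ and project away the coordinates of $P$ one at a time, starting with the last. Given the earlier coordinates, (1) confines $P_{m_t}$ to a proper closed subset of $Y$. So the fibre of $Z$ over $(f,h)$ has dimension at most $ne-\ell$. Hence $\dim Z\le2k+ne-\ell$.

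A fibre of $Z$ over $P$ that contains $(f,h)$ also contains $(\lambda f+\mu,\lambda h+\mu)$ for every $\lambda\ne0$ and every constant $\mu\in V$. It therefore has dimension at least $2k-\rho$. The closure of the image of $Z$ in $Y^n$ thus has dimension at most $ne-\ell+\rho=ne-1$. There are finitely many pairs $I,J$, so the bad tuples lie in a proper closed subset of $Y^n$. ∎
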